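\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\bfseries}
\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\axiom}[2]{\par\medskip\noindent\emph{\textbf{#1}}: #2\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\newcommand{\tie}{\mathrel{\|}}

\begin{document}

\begin{center}
{\Large\bf Borda Ownership with Any Number of Owners}

\bigskip
(Claude. Autonomous unpublished manuscript)
\end{center}

{\small\noindent{\bf Abstract.}
Under Borda ownership, each menu is decided by the owner whose favorite alternative has the highest total Borda count. Bhardwaj and LiCalzi characterize the two-owner rule by seven axioms, each involving a bounded number of menus. We show that such a characterization exists if and only if there are at most two owners. With two owners, five axioms suffice and every violation is exposed by four menus, which is optimal. With any fixed number of three or more owners, or with an unrestricted number, no bound exists. For each fixed number of owners, one further axiom reduces the characterization to small menus.\par}

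\section{Introduction}

A single rational agent is easy to test. If her choices from all menus do not maximize an order, the analyst can point to two menus that prove it. When several agents or selves take turns in deciding, it is less clear how much evidence a refutation needs.

\citet{BL} call the agent who decides a menu its \emph{owner}. Their main result (Theorem~3) axiomatizes \emph{Borda ownership} for two agents, and they propose more than two preferences as a direction for research. The rule extends directly, as the second example shows.

\smallskip\noindent\textbf{Example 1.} Two editors each nominate a manuscript. The nominee that fares better in the other editor's ranking is published.

\smallskip\noindent\textbf{Example 2.} Each member of a hiring committee nominates her favorite applicant. The offer goes to the nominee with the highest Borda count, computed over the whole pool.

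\smallskip
We ask how many menus may be needed to refute the rule when the preferences are unobserved. The answer is as follows.
\begin{center}
\begin{tabular}{l|cccc}
number of owners & $1$ & $2$ & any fixed $n\ge3$ & unrestricted\\ \hline
menus needed & $2$ & $4$ & unbounded & unbounded
\end{tabular}
\end{center}
The first entry is classical. For the second, the axioms of \citet{BL} give an upper bound of nine. We find the exact value, and along the way we shorten both their list of axioms and their proof. The last two entries show that no characterization of the same kind exists beyond two owners.

Section~\ref{sec:model} defines the rule and the tests. Section~\ref{sec:lit} relates them to earlier work. Section~\ref{sec:two} treats two owners, and Section~\ref{sec:many} treats three or more. Section~\ref{sec:ident} shows that, for every $n$, choices from small menus identify all other choices. Section~\ref{sec:end} lists what remains open. The theorems are proved in the appendix.

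\section{The model}\label{sec:model}

Fix a finite set $X$ of alternatives. Its non-empty subsets are the \emph{menus}. A \emph{choice correspondence} $c$ selects a non-empty set $c(A)\subseteq A$ from every menu $A$. We abbreviate $\{x,y\}$ to $xy$, and similarly for larger menus.

An \emph{$n$-profile} $\pi=(\succ_1,\dots,\succ_n)$ lists a strict linear order for each of $n$ owners, with repetitions allowed. An alternative is a \emph{top} of $A$ if some owner ranks it first in $A$. Let $v(x,y)$ be the number of owners who rank $x$ above $y$, with $v(x,x)=0$. The \emph{score} of $x$ in $A$ is its total Borda count $\sum_{y\in A}v(x,y)$.

\begin{mydef}
Let $c_\pi(A)$ consist of those tops of $A$ that have the highest score among the tops. A correspondence $c$ respects \emph{$n$-Borda ownership} if $c=c_\pi$ for some $n$-profile $\pi$.
\end{mydef}

For $n=2$ this is the rule of \citet{BL}. A \emph{model} is a class of choice correspondences, with $X$ ranging over finite sets. We say that $c'$ \emph{reproduces} $c$ on a family of menus if the two agree on it. A profile $\pi$ reproduces $c$ if $c_\pi$ does.

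\begin{mydef}
A correspondence $c$ passes the \emph{$k$-menu test} for a model if, on every family of at most $k$ menus, some member of the model reproduces $c$. The \emph{witness number} of the model is the least $k$ such that every $c$ passing this test belongs to the model. It is infinite if there is no such $k$.
\end{mydef}

An axiom has \emph{size at most $k$} if it is a collection of requirements, each of which restricts the choices from a fixed family of at most $k$ menus. The menus may be large and the restriction may be arbitrary. If such axioms characterize a model, a correspondence that passes the $k$-menu test meets every requirement, and so belongs to the model. Conversely, the test is itself an axiom of size at most $k$. Thus the witness number is the smallest size of any axiomatization.

For one owner the witness number is two, because a single-valued $c$ maximizes an order exactly when it satisfies Sen's condition $\alpha$.

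\section{Many owners and choice theory}\label{sec:lit}

The closest work is \citet{BL}, which builds on the axioms for fallback bargaining in \citet{DE}. Both characterizations concern two orders. \citet{KRS} allow many orders and place no restriction on who owns which menu. Our negative result for a fixed $n$ covers every model between $n$-Borda ownership and theirs.

Our treatment of two owners uses the correspondence of \citet{DM} between pairs of orders and transitive orientations, together with a parity argument in the style of \citet{Gallai}. Odd cycles are the familiar obstruction in this area; see also the graph-coloring test of \citet{EI}. In particular, the Pareto relations of two agents have no finite universal axiomatization \citep{BFR}. Two-owner Borda ownership escapes this conclusion because choices from triples reveal which alternative lies in the middle. Our construction for $n\ge3$ adapts an obstruction of this kind, and uses the extra owners to conceal that information.

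\citet{BF} prove that recognizing the majority relations of $n\ge3$ voters is NP-complete. Their reduction, like our construction, has a third voter who reverses the order of the other two. Their result concerns binary menus only and does not imply ours. We must also control the choices from all larger menus, which can reveal much more about the profile.

Proving non-axiomatizability through long minimal contradictions goes back to \citet{SS}. For an unrestricted number of owners we combine this method with a generic choice of parameters, as \citet{MP} do for majority judgments.

\section{Two owners}\label{sec:two}

We use the revealed relations of \citet{BL}. Write $x\gg y$ ($x$ \emph{dominates} $y$) if $c(xy)=\{x\}$, and $x\tie y$ ($x$ and $y$ are \emph{tied}) if $c(xy)=\{x,y\}$. Write $x\langle y\rangle z$ ($y$ is \emph{intermediate}) if $x,y,z$ are pairwise tied and $c(xyz)=\{x,z\}$. These relations apply to distinct alternatives only.

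The first four axioms are theirs. PC and ATT come from \citet{DE}.

\axiom{Pairwise Consistency (PC)}{The relation $\gg$ is transitive.}

\axiom{Attraction (ATT)}{If $y\notin A$ is dominated by some element of $c(A)$, then $c(A\cup\{y\})=\{x\in c(A): x\gg y\}$.}

\axiom{Existence of an Intermediate (EI)}{Among three pairwise tied alternatives, exactly two are chosen.}

\axiom{Staying Intermediate (SI)}{If $x\langle y\rangle z$ and $y\tie w$ with $w\notin\{x,z\}$, then $x\langle y\rangle w$ or $z\langle y\rangle w$.}

Their expansion axiom asks that two chosen alternatives remain chosen after a balanced addition. We ask that the choice remain the same. This small strengthening makes their two other axioms, Efficiency and No Better Intermediate, unnecessary.

\axiom{Exact Expansion (EE)}{Let $c(A)=\{x,y\}$ with $x\ne y$, and let $S$ be disjoint from $A$. Then $c(A\cup S)=\{x,y\}$ in each of two cases:
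\begin{enumerate}[label=(\alph*),nosep]
\item $S=\{z\}$ and $x\langle z\rangle y$;
\item $S=\{z,w\}$, with $x\gg z$, $y\tie z$, $y\gg w$ and $x\tie w$.
\end{enumerate}}

An instance of SI involves nine menus. The next result shows that far fewer are ever needed.

\begin{theorem}\label{thm:two}
For a choice correspondence $c$, the following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item $c$ respects $2$-Borda ownership;
\item $c$ satisfies PC, ATT, EI, SI and EE;
\item $c$ passes the four-menu test for $2$-Borda ownership.
\end{enumerate}
The three-menu test is not sufficient, so the witness number is exactly four.
\end{theorem}

The idea is that PC, EI and SI let us orient all ties coherently, which produces the two orders. Any menu can then be assembled from its tops by additions covered by ATT and EE.

\section{More than two owners}\label{sec:many}

\subsection{A fixed number of owners}

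With a third owner, choices can pass any prescribed test and still admit no ownership rule at all.

\begin{theorem}\label{thm:many}
Let $n\ge3$ and $k\ge1$. There is a choice correspondence $c$ on a set of at most $(n^2+n+1)(3k+n+4)$ alternatives such that:
\begin{enumerate}[label=(\arabic*),nosep]
\item $c$ passes the $k$-menu test for $n$-Borda ownership;
\item there is no $n$-profile under which, for every menu $A$, all elements of $c(A)$ are tops of $A$.
\end{enumerate}
\end{theorem}

In the construction, owners $3,\dots,n$ are each committed to a favorite alternative. Owners 1 and 2 must then alternate along a cycle of odd length, which is impossible. If the cycle is cut at any one of many places, a profile exists. The main work is to ensure that each menu, however large, can detect at most three of these cuts.

Part~(2) makes the conclusion robust. The witness number is infinite for every model that contains $n$-Borda ownership and only selects tops of $n$ orders. This includes Borda ownership with at most $n$ owners, and with $n$ owners of unknown weights.

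\subsection{An unrestricted number of owners}

Leaving $n$ unspecified enlarges the model, so it calls for a separate argument.

\begin{theorem}\label{thm:any}
For every $N\ge4$ there is a choice correspondence on $N+1$ alternatives that respects $n$-Borda ownership for no $n$, although on any $2N-1$ menus it is reproduced by some profile.
\end{theorem}

Theorems~\ref{thm:two}--\ref{thm:any} and the classical case $n=1$ give the classification announced in the introduction.

\begin{corollary}
The model of $n$-Borda ownership has an axiomatization of bounded size if and only if $n\le2$. The union of these models over all $n$ has none.
\end{corollary}

\section{Identification}\label{sec:ident}

With two owners, pairs and triples determine every choice, and the expansion axioms carry this information to larger menus. This half of the characterization survives for every $n$. Set
\[
\ell=(2n^3+1)^n,\qquad d=(n+2)\ell,\qquad r=nd,\qquad f=d+r\ell .
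\]
Call a menu \emph{small} if it has at most $f$ elements. These constants depend only on $n$, and we have not optimized them.

The next axiom has size at most $r+2$. Roughly, if $x$ withstands many groups of alternatives together, and wins whenever any one group is removed, then restoring that group cannot unseat it.

\axiom{No Last Straw (NLS)}{Let $B,S_1,\dots,S_r$ be disjoint menus contained in $A$, with $|B|\le d$ and $x,y\in B$. Suppose that $x\in c(B\cup S_1\cup\dots\cup S_r)$, that $x\in c(A\setminus S_i)$ for all $i$, and that $y\in c(A)$. Then $x\in c(A)$, and $y\in c(A\setminus S_i)$ for some $i$.}

\begin{theorem}\label{thm:small}
For every $n$, a choice correspondence respects $n$-Borda ownership if and only if it satisfies NLS and some $n$-profile reproduces it on the small menus. Every such profile reproduces it on all menus.
\end{theorem}

Hence two $n$-profiles that agree on small menus agree everywhere. Moreover, every violation of $n$-Borda ownership is exposed by at most $\max\{r+2,|X|^f\}$ menus. For fixed $n\ge3$, the worst-case number of menus in a refutation is therefore at most polynomial in $|X|$, while Theorem~\ref{thm:many} gives a linear lower bound.

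\section{Conclusions}\label{sec:end}

Two owners are the limit for axioms of bounded size, and at that limit four menus are necessary and sufficient. Beyond it, the obstacle lies in fitting together the choices from small menus.

Two questions remain. First, we do not give explicit axioms for the small menus when $n\ge3$. Our results leave room for axioms that use chains of unbounded length, as the Strong Axiom of Revealed Preference does, or that assert the existence of a menu somewhere in the domain. Second, we do not know the exact growth rate of the shortest refutation.

\appendix
\section{Appendix}

Orders are written from best to worst.

\subsection{Proof for Section~\ref{sec:two}}

In a $2$-profile, $x$ \emph{Pareto dominates} $y$ if both owners rank $x$ above $y$. We say that $y$ \emph{lies between} $x$ and $z$ if one owner ranks them $x,y,z$ and the other $z,y,x$.

\begin{lemma}\label{lem:basic}
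Let $\pi$ be a $2$-profile.
\begin{enumerate}[label=(\alph*),nosep]
\item The set $c_\pi(A)$ consists of the tops that Pareto dominate the most elements of $A$.
\item If $A$ has distinct tops $x,y$, every other element of $A$ lies between them or is Pareto dominated by at least one of them.
\item For $c_\pi$, the relation $\gg$ is Pareto dominance, and $x\langle y\rangle z$ means that $y$ lies between $x$ and $z$. Moreover, $c_\pi$ satisfies PC, EI and ATT.
\item Let $x\tie y$ for $c_\pi$, and let $z\notin\{x,y\}$. Then $c_\pi(xyz)=\{x,y\}$ if and only if $z$ lies between $x$ and $y$ or is Pareto dominated by both. Also, $c_\pi(xyz)=\{x\}$ if and only if $z$ is Pareto dominated by $x$ but not by $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A top receives $|A|-1$ points from its owner. From the other owner it receives one point for each element that it Pareto dominates.

(b) Say $x\succ_1z$ and $y\succ_2z$. If neither top Pareto dominates $z$, then $z\succ_2x$ and $z\succ_1y$.

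(c) The description of $\gg$ follows from (a), and gives PC. On three pairwise tied alternatives the orders are opposite, so the two ends are chosen. This describes the intermediates and gives EI. Adding an alternative dominated by a chosen one leaves the tops unchanged, and raises by one the count in (a) for exactly those tops that dominate it. This gives ATT.

(d) In each listed position of $z$ the tops are $x$ and $y$, so (a) gives the stated choice. The converse for $\{x,y\}$ follows from (a) and (b). Suppose $c_\pi(xyz)=\{x\}$. As $x\tie y$, there is a second top, and $x$ dominates more elements than it does. So $x$ dominates $z$, the second top is $y$, and $y$ does not dominate $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Clearly (i) implies (iii).

\medskip\noindent\textbf{(iii) implies (ii).}
Tests on one and two menus show that $|c(A)|\le2$ and that two alternatives chosen together are tied. Each instance of PC, EI or ATT then involves at most four menus, so these axioms hold by Lemma~\ref{lem:basic}(c).

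\step{(EE)} In case (a), $c(xyz)=\{x,y\}$. In case (b), testing each triple together with its three pairs gives $c(xyz)=\{x\}$ and $c(xyw)=\{y\}$, by Lemma~\ref{lem:basic}(d). Take a profile that reproduces $c$ on $A$, on $A\cup S$, and on the triples $xyu$ with $u\in S$. Its tops in $A$ are $x$ and $y$, and they Pareto dominate equally many elements of $A$. By Lemma~\ref{lem:basic}(d), they remain the tops in $A\cup S$ and Pareto dominate equally many elements of $S$. Hence $c(A\cup S)=\{x,y\}$.

\step{(SI)} Let $x\langle y\rangle z$ and $y\tie w$, with $w\notin\{x,z\}$. Suppose first that $w$ is tied with neither $x$ nor $z$. By PC and $x\tie z$, there are two possibilities.

If $w\gg x$ and $w\gg z$, take a profile reproducing $c$ on $xyz$, $xw$, $zw$ and $yw$. Each owner ranks $x$ or $z$ above $y$, and hence ranks $w$ above $y$. This contradicts $y\tie w$.

If $x\gg w$ and $z\gg w$, then ATT gives $c(xyzw)=\{x,z\}$. Take a profile reproducing $c$ on $xyzw$, $xy$, $zw$ and $yw$. Its tops $x,z$ Pareto dominate equally many elements. Since $z$ dominates $w$ and $x$ does not dominate $y$, both dominate $w$ and neither dominates $y$. So $y$ lies between $x$ and $z$, and both owners rank it above $w$. This again contradicts $y\tie w$.

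By symmetry we may therefore assume $z\tie w$. If $z\langle y\rangle w$ fails, EI gives $y\in c(yzw)$. Consider any profile reproducing $c$ on the three menus $xyz$, $yzw$ and $yw$. Let $x$ and $z$ be the tops of owners 1 and 2 in $xyz$. As $z\succ_2y$, the alternative $y$ is the top of owner 1 in $yzw$. Thus $x\succ_1y\succ_1w$ and $y\succ_1z$. Now $z$ does not Pareto dominate $y$, so by Lemma~\ref{lem:basic}(a) neither does $x$. Hence $y\succ_2x$. The tie on $yw$ gives $w\succ_2y$. So $y$ lies between $x$ and $w$ in every such profile. Taking $xw$ as the fourth menu shows $x\tie w$, and taking $xyw$ instead shows $c(xyw)=\{x,w\}$. Therefore $x\langle y\rangle w$.

\medskip\noindent\textbf{(ii) implies (i).}
Let $\Gamma$ be the graph on $X$ whose edges are the ties. For neighbors $x,z$ of $y$, put $s_y(x,z)=1$ if $x\langle y\rangle z$, and $s_y(x,z)=0$ otherwise. In Steps 1 and 2, arithmetic is modulo 2.

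\step{Step 1: the neighbors of $y$ split into two sides.}
Let $x,z,w$ be distinct neighbors of $y$. By SI, it is impossible that exactly one of $s_y(x,z)$, $s_y(z,w)$, $s_y(w,x)$ equals 1. Suppose that all three do. Then $x,z,w$ are pairwise tied, and by EI we may assume $x\langle z\rangle w$. Since $z\tie y$, SI gives $x\langle z\rangle y$ or $w\langle z\rangle y$. But $y$ is the intermediate of both these triples, a contradiction. So the three values sum to zero. Fixing a neighbor $x_0$ and setting $\sigma_y(x)=s_y(x,x_0)$, we obtain
\begin{equation}\label{eq:sides}
\sigma_y(x)+\sigma_y(z)=s_y(x,z)
\end{equation}
for all neighbors $x,z$ of $y$.

\step{Step 2: the sides can be aligned.}
Give the edge $xy$ the weight $1+\sigma_x(y)+\sigma_y(x)$. By \eqref{eq:sides}, a cycle $y_1\cdots y_q$ has total weight $q+\sum_is_{y_i}(y_{i-1},y_{i+1})$. This is zero for a triangle, by EI.

On a chordless cycle with $q\ge4$, all the $s$-terms vanish, and we claim that $q$ is even. The vertex $y_i$ is tied with none of $y_{i+2},y_{i+3},\dots,y_{i+q-2}$, while consecutive members of this list are tied. By PC, $y_i$ either dominates them all or is dominated by them all. The vertices $y_i$ and $y_{i+2}$ are of opposite kinds. Since $q$ steps of length two return to $y_i$, the number $q$ is even.

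A cycle with a chord is the sum of two shorter cycles, so every cycle has weight zero. Summing weights along paths from a root in each component, we find constants $\lambda_x$ such that each edge $xy$ has weight $\lambda_x+\lambda_y$. Replace $\sigma_y$ by $\sigma_y+\lambda_y$. Then \eqref{eq:sides} still holds, and $\sigma_x(y)+\sigma_y(x)=1$ on every edge.

\step{Step 3: the orders.}
Write $x\to y$ if $x\tie y$ and $\sigma_y(x)=1$. Each tie receives exactly one direction. By \eqref{eq:sides}, $x\langle y\rangle z$ holds if and only if $x\to y\to z$ or $z\to y\to x$.

The relation $\to$ is transitive. Indeed, $x\to y\to z$ gives $x\langle y\rangle z$ and hence $x\tie z$, while $z\to x$ would give the incompatible $y\langle z\rangle x$.

Let $\succ_1$ be the union of $\gg$ and $\to$, and let $\succ_2$ be the union of $\gg$ and the converse of $\to$. Both are asymmetric and connected. Neither has a cycle of length three, since two consecutive arcs of such a cycle would belong to the same transitive relation. So both are orders. In this profile $\pi$, Pareto dominance is $\gg$, and $y$ lies between $x$ and $z$ exactly when $x\langle y\rangle z$.

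\step{Step 4: all menus.}
If $A$ has a single top $x$, then $x$ dominates the rest of $A$. Starting from $\{x\}$, repeated use of ATT gives $c(A)=\{x\}=c_\pi(A)$.

Otherwise $A$ has tops $x\tie y$, and we may assume that $x$ dominates at least as many elements as $y$. We build $A$ from $\{x,y\}$, using Lemma~\ref{lem:basic}(b). First add the intermediates, by EE(a), and the elements dominated by both tops, by ATT. Next pair each element dominated only by $y$ with one dominated only by $x$, and add these pairs by EE(b). The choice is still $\{x,y\}$. Any remaining elements are dominated only by $x$. If there are some, ATT makes the choice $\{x\}$ and keeps it so. By Lemma~\ref{lem:basic}(a), $c(A)=c_\pi(A)$.

\medskip\noindent\textbf{Three menus do not suffice.}
Let $X=\{x,y,z,w\}$, with $w\gg x$, $w\gg z$, and all other pairs tied. Let $c(xyz)=\{x,z\}$, and let $c(A)=\{w\}$ for every other menu with at least three elements. Then SI fails. Lemma~\ref{lem:basic}(a) gives the following table.
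\begin{center}
\begin{tabular}{lll}
$\succ_1$ & $\succ_2$ & menus on which $c_\pi\ne c$\\ \hline
$w,x,y,z$ & $w,z,y,x$ & $yw$\\
$y,w,x,z$ & $w,z,x,y$ & $xyz$\\
$w,x,y,z$ & $z,y,w,x$ & $zw$, $yzw$\\
$w,z,y,x$ & $x,y,w,z$ & $xw$, $xyw$
\end{tabular}
\end{center}
The four families in the last column are disjoint. Any three menus avoid one of them, so $c$ passes the three-menu test.
\end{proof}

\subsection{Proofs for Section~\ref{sec:many}}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $N$ be the even number in $\{3k+4,3k+5\}$. Put
\[
H=\{p_3,\dots,p_n\},\qquad X_0=\{z,x_1,\dots,x_N\}\cup H .
\]
Give each of the $n+1$ alternatives $z,x_1,x_N,p_3,\dots,p_n$ exactly $n|X_0|$ \emph{copies}. Let $X$ consist of $X_0$ and the copies. Then $|X|=(n^2+n+1)(N+n-1)$, as required.

The \emph{block} $[u]$ consists of $u\in X_0$ and its copies, if any. Every owner will rank each block consecutively, with $u$ first and the copies in one fixed order. It therefore suffices to specify orders on $X_0$.

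Call $\{x_i,x_{i+1}\}$ \emph{link $i$}. For each \emph{cut} $j\in J=\{2,\dots,N-2\}$, form two lists from $x_1,\dots,x_N$:
\begin{itemize}[nosep]
\item in $L_1$, reverse the odd links $i<j$ and the even links $i>j$;
\item in $L_2$, reverse the even links $i<j$ and the odd links $i>j$.
\end{itemize}
The links reversed in one list are disjoint, so no other pair changes its order. Link $j$ is reversed in neither list, and every other link in exactly one. Define the profile $\pi_j$ by
\[
\begin{array}{ll}
\text{owner }1: & z,\ L_1,\ H;\\
\text{owner }2: & L_2,\ z,\ H;\\
\text{owner }h\ge3: & p_h,\ z,\ x_N,x_{N-1},\dots,x_1,\ H\setminus\{p_h\},
\end{array}
\]
where subsets of $H$ are listed by index. Write $c_j$ for $c_{\pi_j}$. For every cut, link 1 is reversed only by owner 1 among the first two owners, and link $N-1$ only by owner 2.

\step{Step 1: if $A$ meets $[z]$, the first element $z^*$ of $A\cap[z]$ has a strictly higher score than every $x_i\in A$ with $1<i<N$.}

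We have $v(z^*,x_i)=n-1>1=v(x_i,z^*)$. It remains to check that $v(z^*,u)\ge v(x_i,u)$ for every other $u\in A$. If $u\in[z]$, then $v(z^*,u)=n$. If $u\in[p_h]$, both counts equal $n-1$. If $u\in[x_l]$ with $l\ne i$, then $v(z^*,u)=n-1$, and some owner ranks $u$ above $x_i$. This is owner 3 when $l>i$, and owner 1 or 2 when $l<i$.

\step{Step 2: for each menu $A$ there is a set $E(A)$ of at most three indices such that $c_j(A)$ is the same for all $j\in J\setminus E(A)$.}

If $A$ meets no block $[x_i]$, take $E(A)=\emptyset$. Otherwise let $a$ and $b$ be the least and the greatest $i$ for which $A$ meets $[x_i]$. Put $E(A)=\{a,a+1,b-1\}$, and take cuts $j<j'$ outside $E(A)$.

We first compare scores. The counts $v$ under $\pi_j$ and $\pi_{j'}$ differ only on links $j$ and $j'$, whose elements have no copies. If one of these links lies in $A$, its elements are of the form $x_l$ with $a+2\le l\le b-1$. Such an element is not a top of $A$ under either profile: owners 1 and 2 rank $[x_a]$ above it, and the others rank $[x_b]$ above it. So an alternative that is a top under either profile has the same score under both.

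We now compare tops. Owners $h\ge3$ have the same orders in both profiles. Among the elements of $A$ in the blocks $[x_i]$, the favorite of owner 1 or 2 lies in $[x_a]\cup[x_{a+1}]$. It can depend on the cut only through link $a$. Hence all tops are unchanged unless $j<a<j'$ and $x_a,x_{a+1}\in A$. In that case $3\le a\le N-3$, and the two profiles assign the reversal of link $a$ to different owners.
\begin{itemize}[nosep]
\item If $A$ misses $[z]$, owners 1 and 2 exchange their tops. The set of tops is unchanged.
\item If $A$ meets $[z]$, then $z^*$ is the top of owner 1 under both profiles. Only the top of owner 2 changes, between $x_a$ and $x_{a+1}$. By Step~1, both score less than $z^*$.
\end{itemize}
In all cases $c_j(A)=c_{j'}(A)$.

\step{Step 3: the correspondence, and part (1).}
We have $|J|=N-3\ge3k+1$. Define $c(A)$ as the common value in Step~2. Any $k$ menus exclude at most $3k$ cuts, so some $\pi_j$ reproduces $c$ on all of them.

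\step{Step 4: an odd cycle of choices.}
Suppose that $u$ has copies and is a top of $A\subseteq X_0$ under $\pi_j$. Then $u\in c_j(A\cup[u])$. Indeed, $u$ remains a top, and any other top $t$ belongs to $A$. Each copy adds $n$ to the score of $u$. It adds at most $n-1$ to the score of $t$, because some owner ranks all of $[u]$ above $t$. The $n|X_0|$ copies thus outweigh any advantage of $t$ within $A$.

Consider the menus
\begin{align*}
A_0&=X_0\cup[z],\\
A_1&=\{z,x_2\}\cup H\cup[x_1],\\
A_i&=\{x_{i-1},x_i,x_{i+1}\}\cup H\qquad(1<i<N),\\
A_N&=\{z,x_{N-1}\}\cup H\cup[x_N].
\end{align*}
For every cut, $p_h$ and $z$ are the tops of owners $h$ and 1 in $X_0$. Also, $x_1$ and $x_N$ are the tops of owner 2 in $A_1\cap X_0$ and $A_N\cap X_0$. Therefore
\[
p_h\in c(X_0\cup[p_h]),\qquad z\in c(A_0),\qquad x_1\in c(A_1),\qquad x_N\in c(A_N).
\]

For $1<i<N$, take a cut outside $E(A_i)=\{i-1,i\}$. One of owners 1 and 2 ranks $x_i,x_{i-1},x_{i+1}$, and the other ranks $x_{i-1},x_{i+1},x_i$. The remaining owners rank $x_{i+1},x_i,x_{i-1}$. The tops of $A_i$ are $x_i$, $x_{i-1}$ and the elements of $H$. With $Q=(n-1)(n-2)$, the score of $x_i$ is $Q+n$ and that of $x_{i-1}$ is $Q+3$. The score of each $p_h$ is at most $3+(n-1)(n-3)$. Since $n\ge3$, we get $x_i\in c(A_i)$.

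\step{Step 5: part (2).}
Suppose that, under some $n$-profile, every chosen alternative is a top. Write $x_0=z$. For each $h$, some owner ranks $p_h$ first in $X_0$, and these $n-2$ owners are distinct. None of them ranks $x_i$ first in $A_i$, because $H\subseteq A_i$.

Hence, for each $i\in\{0,\dots,N\}$, one of the two remaining owners ranks $x_i$ first in $A_i$. With indices modulo $N+1$, both $A_i$ and $A_{i+1}$ contain $x_i$ and $x_{i+1}$. Consecutive indices therefore need different owners. This is impossible, since $N+1$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Let $X=\{w,x_1,\dots,x_N\}$, with indices modulo $N$. The \emph{margins} of a profile are $m(x,y)=v(x,y)-v(y,x)$. Scores in $A$ are ordered in the same way as the sums $M(x,A)=\sum_{u\in A}m(x,u)$.

Every rational skew-symmetric $m$ is, up to a positive factor, the margin matrix of a profile containing every order. This is the construction of \citet{McG}. Start with one copy of each order, so that all margins vanish. Adding the two orders $x,y,R$ and $R^{-1},x,y$, where $R$ lists the other alternatives, raises $m(x,y)$ by two and leaves all other pairs unchanged. In such a profile every element of every menu is a top, so the choice maximizes $M(\cdot,A)$.

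Call the $2N$ menus $\{x_i,x_{i+1}\}$ and $\{x_i,x_{i+1},w\}$ \emph{special}. In them, the difference $M(x_i,\cdot)-M(x_{i+1},\cdot)$ is given respectively by the linear forms
\[
\alpha_i=2m(x_i,x_{i+1}),\qquad \beta_i=\alpha_i+m(x_i,w)-m(x_{i+1},w).
\]
We have $\sum_i\alpha_i=\sum_i\beta_i$. Comparing coefficients shows that this is the only linear relation among these forms, up to scale. So any $2N-1$ of them are linearly independent.

All $2N$ forms vanish on the subspace $V$ where $m(x_i,x_{i+1})=0$ and $m(x_i,w)=t$ for all $i$. The free coordinates of $V$ are $t$ and the margins between non-consecutive $x_i$'s. For distinct $x,y\in A$, consider
\[
M(x,A)-M(y,A)=2m(x,y)+\sum_{u\in A\setminus\{x,y\}}\bigl(m(x,u)-m(y,u)\bigr).
\]
Apart from the $2N$ special comparisons, this does not vanish identically on $V$:
\begin{itemize}[nosep]
\item If $x,y$ are non-consecutive $x_i$'s, the coordinate $m(x,y)$ has coefficient 2.
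\item If $y=w$, the coordinate $t$ has coefficient $|A|$. The case $x=w$ is symmetric.
\item If $\{x,y\}=\{x_i,x_{i+1}\}$ and $A$ contains another $x_l$, then $x_l$ is not adjacent to both, since $N\ge4$. This gives a free coordinate with coefficient $\pm1$.
\end{itemize}
Choose a rational $m_0\in V$ with $t>0$ that avoids the resulting finitely many hyperplanes. Under $m_0$, each special menu has the choice $\{x_i,x_{i+1}\}$, and there are no other ties in any menu. Let $c$ be this correspondence, changed only by setting $c(x_1x_2)=\{x_1\}$.

In any profile generating $c$, the ties force $\beta_i=0$ for all $i$ and $\alpha_i=0$ for $i\ne1$. Hence $\alpha_1=0$. The owners then split evenly on $x_1x_2$ and both alternatives are chosen, a contradiction.

Any $2N-1$ menus omit some special menu $D$. If $D=\{x_1,x_2\}$, then $m_0$ reproduces $c$ on them. Otherwise, by linear independence, there is a rational skew-symmetric $\delta$ with $\alpha_1(\delta)=1$ at which all the other forms vanish, except the one associated with $D$. For small rational $\varepsilon>0$, the margins $m_0+\varepsilon\delta$ preserve all strict comparisons and reproduce $c$ on every menu other than $D$.
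\end{proof}

\subsection{Proof for Section~\ref{sec:ident}}

We use the Steinitz lemma in the form of \citet{GS}. For any norm on $\mathbb R^n$, vectors of norm at most $C$ with sum zero can be ordered so that every partial sum has norm at most $nC$. The following consequence is standard in integer programming.

\begin{lemma}\label{lem:split}
A finite list of integer vectors in $[-n^2,n^2]^n$ with sum zero can be partitioned into groups with sum zero, each with at most $\ell=(2n^3+1)^n$ members.
\end{lemma}

\begin{proof}
Apply the Steinitz lemma with the maximum norm. The partial sums take at most $\ell$ values. If the list has more than $\ell$ members, two non-empty initial segments have the same sum. This splits the list into two shorter lists with sum zero, and we repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
\emph{(Necessity)} We show that $c=c_\pi$ satisfies NLS. For $S\subseteq A$, put $g(S)=\sum_{u\in S}(v(x,u)-v(y,u))$. This function is additive and integer-valued. On a menu containing $x$ and $y$, it is the difference of their scores.

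As $y\in c(A)$, the alternative $y$ is a top of every submenu containing it. Hence $g(B\cup S_1\cup\dots\cup S_r)\ge0$, and $g(A\setminus S_j)\ge0$ for all $j$. Since $g(B)\le n(d-1)<r$, some $i$ has $g(S_i)\ge0$.

Since $r>n$, one owner ranks $x$ first in two of the menus $A\setminus S_j$. Their union is $A$, so $x$ is a top of $A$. Therefore
\[
0\ge g(A)=g(A\setminus S_i)+g(S_i)\ge0 .
\]
Thus $g(A)=g(A\setminus S_i)=0$, which gives $x\in c(A)$ and $y\in c(A\setminus S_i)$.

\medskip\noindent\emph{(Sufficiency)} Let $c$ satisfy NLS, and let $\pi$ reproduce it on the small menus. Suppose that $c\ne c_\pi$, and take a minimal menu $A$ on which they differ. Then $|A|>f$. Choose $x\in c_\pi(A)$ and $y\in c(A)$ such that
\begin{equation}\label{eq:bad}
x\notin c(A)\quad\text{or}\quad y\notin c_\pi(A).
\end{equation}
Let $t_h$ be the top of owner $h$ in $A$, and put $K=\{t_1,\dots,t_n,y\}$. Note that $x\in K$. For $S\subseteq A$, define $G(S)\in\mathbb Z^n$ by
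\[
G_h(S)=\sum_{u\in S}\bigl(v(x,u)-v(t_h,u)\bigr).
\]
Then $G(A)\ge0$. A menu $A'$ with $K\subseteq A'\subseteq A$ has the same tops as $A$. If also $G(A')\ge0$ has the same support as $G(A)$, then $c_\pi(A')=c_\pi(A)$.

Form a list consisting of $G(K)$, the vectors $G(\{u\})$ for $u\in A\setminus K$, and $G_h(A)$ copies of the negative unit vector $-e_h$ for each $h$. Call these last vectors \emph{slacks}. The list has sum zero and entries in $[-n^2,n^2]$, so Lemma~\ref{lem:split} applies.

No group consists of slacks alone. The groups therefore induce a partition of $A$ into non-empty \emph{parts}, with the following properties.
\begin{itemize}[nosep]
\item One part contains $K$ and has at most $\ell+n$ elements. Every other part has at most $\ell$ elements.
\item For each part $S$, the value $G_h(S)$ is the number of slacks $-e_h$ in its group. So $G(S)\ge0$, and its support is contained in that of $G(A)$.
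\end{itemize}
Let $B$ be the union of the part containing $K$ and, for each $h$ with $G_h(A)>0$, one part with $G_h>0$. Then $|B|\le(n+2)\ell=d$. Every union $A'$ of parts that contains $B$ has $c_\pi(A')=c_\pi(A)$.

Because $|A|>d+r\ell$, at least $r+1$ parts lie outside $B$. Choose $r$ of them, $S_1,\dots,S_r$. The menus $B\cup S_1\cup\dots\cup S_r$ and $A\setminus S_i$ are proper subsets of $A$. By minimality, $c$ selects $c_\pi(A)$ from each of them. Now NLS gives $x\in c(A)$ and $y\in c_\pi(A)$, contradicting \eqref{eq:bad}.
\end{proof}

\end{document}
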